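# A short proof that direct sums of uniform $q$-matroids are representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfarano, Jurrius, Neri and Zullo proved that $\mathcal U_{k_1,n_1}\oplus\cdots\oplus\mathcal U_{k_t,n_t}$ is representable over $\mathbb F_{q^{m_1\cdots m_t}}$ whenever the integers $m_i\ge n_i$ are pairwise coprime. We give a one-page proof from the definitions, using only column reduction and the bound on the number of roots of a polynomial. The proof removes the coprimality hypothesis. It also shows that the direct sum of any representable $q$-matroid with a uniform one is representable.

## 1. Introduction

### Definitions

Fix a prime power $q$. All fields below lie in one algebraic closure of $\mathbb F_q$. Empty matrices are allowed and have rank $0$.

A *$q$-matroid* is a finite-dimensional $\mathbb F_q$-space together with a monotone, submodular, integer-valued function $\rho$ on its subspaces such that $0\le\rho(V)\le\dim V$ [9]. For $0\le k\le n$, the *uniform* $q$-matroid $\mathcal U_{k,n}$ on $\mathbb F_q^n$ has $\rho(V)=\min\{k,\dim V\}$.

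A matrix $G$ with $n$ columns *represents* the $q$-matroid $\mathcal M_G$ on $\mathbb F_q^n$ with rank function
$$\rho_G(V)=\operatorname{rk}(GZ),$$
where $Z$ is any matrix over $\mathbb F_q$ whose columns span $V$. A $q$-matroid is *$\mathbb F_{q^m}$-representable* if some matrix over $\mathbb F_{q^m}$ represents it.

The *direct sum* [3] of $(E_1,\rho_1)$ and $(E_2,\rho_2)$ is the $q$-matroid on $E_1\oplus E_2$ with rank function
$$\rho(V)=\min_{W\le V}\bigl(\dim V/W+\rho_1(\pi_1W)+\rho_2(\pi_2W)\bigr),\tag{1}$$
where $\pi_1,\pi_2$ are the projections. Longer sums are defined by iteration, as $(\mathcal M_1\oplus\cdots\oplus\mathcal M_{t-1})\oplus\mathcal M_t$.

### Previous results

Gluesing-Luerssen and Jany [8] showed that a direct sum of representable $q$-matroids need not be representable over any extension of $\mathbb F_q$. They also showed that $\mathcal U_{1,2}\oplus\mathcal U_{1,2}$ is $\mathbb F_{q^m}$-representable exactly when $m\ge4$. The general result for uniform summands is the following.

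**Theorem (Alfarano, Jurrius, Neri, Zullo [1, Theorem 3.3]).** *Let $1\le k_i<n_i\le m_i$ for $i=1,\dots,t$, with $m_1,\dots,m_t$ pairwise coprime. Then $\mathcal U_{k_1,n_1}\oplus\cdots\oplus\mathcal U_{k_t,n_t}$ is $\mathbb F_{q^{m_1\cdots m_t}}$-representable. In particular, every such sum is representable.*

The proof in [1] has three stages.

1. The independent spaces of the sum are found using the theory of cyclic flats.
2. Representability is reduced to an evasiveness property of $q$-systems [1, Lemma 2.3 and Theorem 2.4].
3. That property is verified for an explicit system, by a double induction with case distinctions [1, Theorem 3.1].

Fulcher [5, Corollary 4.9] gave a second proof of representability. It combines his cyclic flat embedding theorem with Saaltink's representation theorem for transversal $q$-matroids with a coordinate presentation [11, Theorem 24]. This covers other $q$-matroids as well, but as stated it does not prescribe the extension degree. Borello, Polverino and Zullo [2] studied the possible degrees using Delsarte duality.

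### What is new

**Theorem 1.** *Let $\mathcal M$ be any $\mathbb F_{q^a}$-representable $q$-matroid, and let $0\le k\le n\le b$ with $b\ge1$. Then $\mathcal M\oplus\mathcal U_{k,n}$ is $\mathbb F_{q^{ab}}$-representable.*

**Corollary 2.** *Let $0\le k_i\le n_i\le m_i$ and $m_i\ge1$ for $i=1,\dots,t$. Then $\mathcal U_{k_1,n_1}\oplus\cdots\oplus\mathcal U_{k_t,n_t}$ is $\mathbb F_{q^{m_1\cdots m_t}}$-representable.*

Corollary 2 is the theorem of [1] without the coprimality hypothesis. To my knowledge, both this strengthening and Theorem 1 are new. Section 2 contains the whole proof and relies on no cited result.

As in [1], the representing matrix is block diagonal and its blocks are Moore matrices. The difference is that we build each new block from the Frobenius map over a field containing all the earlier blocks. We can then column-reduce the earlier blocks while the new block keeps its Moore form.

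Section 3 is not needed for Theorem 1 or Corollary 2. It gives short proofs of the two intermediate theorems of [1], so that these are recovered as well.

## 2. The proof

Let $K=\mathbb F_Q$ be a finite extension of $\mathbb F_q$. A *$K$-Moore matrix* is a $k\times n$ matrix, with $k\le n$, of the form
$$B=\bigl(\beta_j^{\,Q^i}\bigr)_{0\le i<k,\ 1\le j\le n},$$
where $\beta_1,\dots,\beta_n$ are linearly independent over $K$. These are the generator matrices of Delsarte–Gabidulin codes [4, 6]. The following fact goes back to Moore [10].

**Lemma 3.** *If $B$ is a $k\times n$ $K$-Moore matrix and $Y$ is a matrix over $K$ with $n$ rows, then*
$$\operatorname{rk}(BY)=\min\{k,\operatorname{rk}Y\}.$$
*In particular, $B$ represents $\mathcal U_{k,n}$.*

*Proof.* Put $s=\min\{k,\operatorname{rk}Y\}$. Clearly $\operatorname{rk}(BY)\le s$. Choose $s$ independent columns of $Y$. Since $x\mapsto x^Q$ is $K$-linear, the corresponding columns of $BY$ have the form $(\gamma_j^{Q^i})_i$, where $\gamma_1,\dots,\gamma_s$ are independent over $K$. A dependence among the first $s$ rows of $BY$ would give a nonzero polynomial $\sum_{i<s}c_ix^{Q^i}$ vanishing on the $K$-span of the $\gamma_j$. This polynomial would have $Q^s$ roots and degree less than $Q^s$, which is impossible. ∎

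**Proposition 4.** *Let $A$ be any matrix over $K$, and let $B$ be a $k\times n$ $K$-Moore matrix. Then*
$$G=\begin{pmatrix}A&0\\0&B\end{pmatrix}$$
*represents $\mathcal M_A\oplus\mathcal U_{k,n}$.*

*Proof.* By Lemma 3, the rank function $\rho$ of the sum is given by (1) with $\rho_1=\rho_A$ and $\rho_2=\rho_B$. Fix a subspace $V$. For every $W\le V$,
$$\rho_G(V)\le\dim V/W+\rho_G(W)\le\dim V/W+\rho_A(\pi_1W)+\rho_B(\pi_2W).$$
Hence $\rho_G(V)\le\rho(V)$.

For the reverse inequality, put $V_0=V\cap\ker\pi_2$. Extend a basis of $V_0$ to a basis of $V$, and write it as the columns of
$$\begin{pmatrix}X\\Y\end{pmatrix}=\begin{pmatrix}X_0&X_1\\0&Y_1\end{pmatrix}.$$
Thus the columns of $X_0$ span $\pi_1V_0$, and $\operatorname{rk}Y_1=\dim V/V_0$.

Let $r=\operatorname{rk}(AX)=\rho_A(\pi_1V)$. Column operations over $K$ transform
$$H=\begin{pmatrix}AX\\Y\end{pmatrix}\qquad\text{into}\qquad\begin{pmatrix}P&0\\C&D\end{pmatrix},$$
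where $P$ consists of $r$ independent columns. So $\operatorname{rk}H=r+\operatorname{rk}D$. Since $D$ has entries in $K$, the same column operations and Lemma 3 give
$$\rho_G(V)=\operatorname{rk}\begin{pmatrix}AX\\BY\end{pmatrix}=\operatorname{rk}\begin{pmatrix}P&0\\BC&BD\end{pmatrix}=r+\min\{k,\operatorname{rk}D\}=\min\{r+k,\ \operatorname{rk}H\}.$$

Both numbers in the last minimum are at least $\rho(V)$. Taking $W=V$ in (1) gives $r+k\ge\rho(V)$. Taking $W=V_0$ in (1) gives
$$\operatorname{rk}H=\operatorname{rk}\begin{pmatrix}AX_0&AX_1\\0&Y_1\end{pmatrix}\ge\rho_A(\pi_1V_0)+\dim V/V_0\ge\rho(V).$$
Hence $\rho_G(V)=\rho(V)$. ∎

*Proof of Theorem 1.* Let $A$ represent $\mathcal M$ over $K=\mathbb F_{q^a}$. Since $[\mathbb F_{q^{ab}}:K]=b\ge n$, there is a $k\times n$ $K$-Moore matrix with entries in $\mathbb F_{q^{ab}}$. Apply Proposition 4. ∎

*Proof of Corollary 2.* By Lemma 3 with $K=\mathbb F_q$, the first summand is $\mathbb F_{q^{m_1}}$-representable. Now apply Theorem 1 to each further summand in turn. ∎

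### Remarks

1. The representation is explicit. Put $Q_i=q^{m_1\cdots m_{i-1}}$, and choose $\alpha_i$ of degree $m_i$ over $\mathbb F_{Q_i}$. One may take the $i$-th diagonal block to be $\bigl(\alpha_i^{\,jQ_i^s}\bigr)_{0\le s<k_i,\ 0\le j<n_i}$.

2. The degree $n_1\cdots n_t$ always suffices. For three copies of $\mathcal U_{2,4}$ this is $64$, compared with $140$ in [1, Example 3.4].

3. For $\mathcal U_{1,n}\oplus\mathcal U_{1,2}$ with $n\ge2$, the degree $2n$ is the least possible [1, Corollary 4.2]. The product is not optimal in general. Section 4 of [1] has separate constructions of smaller degree for two summands of rank one, which we do not revisit.

4. The easy inequality $\rho_G\le\rho$ is known. It is an instance of the coproduct property of the direct sum [7].

## 3. The intermediate theorems of Alfarano, Jurrius, Neri and Zullo

In this section $1\le k_i<n_i$ for $i\in[t]=\{1,\dots,t\}$, and
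$$\mathcal M=(E,\rho)=\mathcal U_{k_1,n_1}\oplus\cdots\oplus\mathcal U_{k_t,n_t},\qquad E=E_1\oplus\cdots\oplus E_t,\qquad E_i=\mathbb F_q^{n_i}.$$
For $J\subseteq[t]$, write $J^c=[t]\setminus J$, $E_J=\bigoplus_{i\in J}E_i$ and $k_J=\sum_{i\in J}k_i$. Let $\pi_J$ be the projection onto $E_J$, and put $k=k_{[t]}$.

A subspace $V$ is *independent* if $\rho(V)=\dim V$. We use three basic facts about $q$-matroids [9]:

- The independent spaces determine the $q$-matroid.
- Subspaces of independent spaces are independent.
- Every independent space lies in an independent space of dimension $\rho(E)$.

**Lemma 5.** *For every $V\le E$,*
$$\rho(V)=\min_{J\subseteq[t]}\bigl(\dim\pi_JV+k_{J^c}\bigr).\tag{2}$$
*In particular, $\rho(E)=k$.*

*Proof.* For $t=1$ this is the definition of $\mathcal U_{k_1,n_1}$. For $t>1$, substitute into (1) the formulas for the first $t-1$ summands and for the last summand. Exchanging the minima gives
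$$\rho(V)=\min_J\Bigl(k_{J^c}+\min_{W\le V}\bigl(\dim V/W+\dim\pi_{J\setminus\{t\}}W+\dim\pi_{J\cap\{t\}}W\bigr)\Bigr).$$
The innermost expression is at least $\dim V/W+\dim\pi_JW\ge\dim\pi_JV$. It equals $\dim\pi_JV$ when $W=V\cap\ker\pi_J$. ∎

Let $L=\mathbb F_{q^m}$, let $G_i\in L^{k_i\times n_i}$ represent $\mathcal U_{k_i,n_i}$, and let $G=\operatorname{diag}(G_1,\dots,G_t)$. For a row vector $u=(u_1,\dots,u_t)$ with $u_i\in L^{k_i}$, put
$$N(u)=\{x\in E: uGx=0\}.$$
The map $x\mapsto Gx$ identifies $E$ with the $q$-system $\mathcal S=GE\subseteq L^k$, and $N(u)$ with the hyperplane section $\mathcal S\cap u^\perp$. So condition (iii) below is the property called $(\Lambda_{k-1,\mathbf k},k-1)$-evasiveness in [1].

**Proposition 6** ([1, Theorem 2.4]). *The following are equivalent.*

*(i) $G$ represents $\mathcal M$.*

*(ii) A subspace $V$ is independent in $\mathcal M_G$ if and only if $\dim(V\cap E_J)\le k_J$ for all $J\subseteq[t]$.*

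*(iii) $\dim N(u)\le k-1$ whenever all of $u_1,\dots,u_t$ are nonzero.*

*Proof.* Let the columns of $Z$ span a subspace $V$. The rows of $GZ$ in the blocks indexed by $J$ have rank at most $\dim\pi_JV$, and there are $k_{J^c}$ other rows. By (2), this count gives $\rho_G\le\rho$. If $\mathcal M_G$ is merely isomorphic to $\mathcal M$, then summing over all $V$ forces $\rho_G=\rho$. So (i) may equally be read up to isomorphism, as it is in [1].

*(i) ⇔ (ii).* We have $\dim V-\dim\pi_JV=\dim(V\cap E_{J^c})$. By (2), the inequalities in (ii) therefore describe exactly the independent spaces of $\mathcal M$.

*(i) ⇒ (iii).* Let all $u_i$ be nonzero, put $V=N(u)$, and let $J$ attain the minimum in (2). Suppose $J\ne[t]$. The relation $uGZ=0$ lets us delete a row of $GZ$ from a block outside $J$ without changing the rank. The count above then gives $\rho_G(V)\le\rho(V)-1$, contradicting (i). So $J=[t]$, and
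$$\dim V=\rho(V)=\operatorname{rk}(GZ)\le k-1.$$

*(iii) ⇒ (i).* By the three basic facts and $\rho_G\le\rho$, it suffices to show that $\dim V=\rho(V)=k$ implies $\rho_G(V)=k$. If this fails, then $V\le N(u)$ for some $u\ne0$. Let $J=\{i:u_i\ne0\}$. Then $\pi_JV\le N(u)$, and $\dim\pi_JV\ge k_J$ by (2). Since $G$ has full row rank, there is $y\in E_J$ with $c=uGy\ne0$.

For $i\in J$, put $v_i=u_i$. For $i\notin J$, the first $k_i$ columns of $G_i$ are independent, so we can choose $v_i$ such that the first $k_i$ entries of $v_iG_i$ all equal $c$. All blocks of $v=(v_1,\dots,v_t)$ are then nonzero.

Let $T_i$ be the span of the first $k_i$ standard basis vectors of $E_i$. The $\mathbb F_q$-linear map $x\mapsto vGx$ sends
$$\pi_JV\oplus\langle y\rangle\oplus\bigoplus_{i\notin J}T_i,$$
a space of dimension at least $k+1$, into the line $\mathbb F_qc$. Hence $\dim N(v)\ge k$, contradicting (iii). ∎

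Finally, the particular matrices used in [1] are a special case of Proposition 4.

**Proposition 7** ([1, Theorem 3.1 and the proof of Theorem 3.3]). *Let the integers $m_i\ge n_i$ be pairwise coprime, and let $m=m_1\cdots m_t$. For each $i$, let $\beta_{i1},\dots,\beta_{in_i}\in\mathbb F_{q^{m_i}}$ be independent over $\mathbb F_q$, and put*
$$G_i=\bigl(\beta_{ij}^{\,q^s}\bigr)_{0\le s<k_i,\ 1\le j\le n_i}.$$
*Then $\operatorname{diag}(G_1,\dots,G_t)$ represents $\mathcal M$ over $\mathbb F_{q^m}$ and satisfies the evasiveness condition (iii).*

*Proof.* Fix $i$. Choose a positive multiple $h$ of $m_1\cdots m_{i-1}$ with $h\equiv1\pmod{m_i}$, and put $K=\mathbb F_{q^h}$. This field contains the entries of $G_1,\dots,G_{i-1}$.

Since $\gcd(h,m_i)=1$, the compositum $K\mathbb F_{q^{m_i}}$ has degree $m_i$ over $K$. So the $\beta_{ij}$ remain independent over $K$. Also $x^{q^h}=x^q$ on $\mathbb F_{q^{m_i}}$. Hence $G_i$ is a $K$-Moore matrix.

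Lemma 3 for $i=1$ and Proposition 4 for $i=2,\dots,t$ show that the block diagonal matrix represents $\mathcal M$. Its entries lie in $\mathbb F_{q^m}$, and Proposition 6 gives (iii). ∎

## References

[1] G. N. Alfarano, R. Jurrius, A. Neri and F. Zullo, *Representability of the direct sum of uniform $q$-matroids*, Combinatorial Theory 6 (2026); arXiv:2408.00630. Statement numbers refer to the arXiv version.

[2] M. Borello, O. Polverino and F. Zullo, *Delsarte duality on subspaces and applications to rank-metric codes and $q$-matroids*, arXiv:2509.24409 (2025).

[3] M. Ceria and R. Jurrius, *The direct sum of $q$-matroids*, J. Algebraic Combin. 59 (2024), 291–330.

[4] P. Delsarte, *Bilinear forms over a finite field, with applications to coding theory*, J. Combin. Theory Ser. A 25 (1978), 226–241.

[5] A. Fulcher, *A cyclic flat embedding theorem for transversal $q$-matroids*, arXiv:2603.13550 (2026).

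[6] E. M. Gabidulin, *Theory of codes with maximum rank distance*, Problemy Peredachi Informatsii 21 (1985), no. 1, 3–16.

[7] H. Gluesing-Luerssen and B. Jany, *Coproducts in categories of $q$-matroids*, European J. Combin. 112 (2023), 103733.

[8] H. Gluesing-Luerssen and B. Jany, *Representability of the direct sum of $q$-matroids*, J. Algebraic Combin. 61 (2025); arXiv:2211.11626.

[9] R. Jurrius and R. Pellikaan, *Defining the $q$-analogue of a matroid*, Electron. J. Combin. 25 (2018), no. 3.

[10] E. H. Moore, *A two-fold generalization of Fermat's theorem*, Bull. Amer. Math. Soc. 2 (1896), 189–199.

[11] M. Saaltink, *A theory of $q$-transversals*, arXiv:2503.12201 (2025).
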